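\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ax}[1]{\textup{(\textsf{#1})}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{On Proofs of Polynomial Identities\\ with and without Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

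\begin{abstract}
  A proof of a polynomial identity from the ring axioms is analytic if it
  never introduces a new formula only to cancel it later. Hrube\v s and
  Tzameret proved exponential lower bounds for two restricted classes of
  analytic proofs. We prove an exponential lower bound for all analytic
  proofs, over every nonzero commutative ring. The hard identity is
  explicit and multilinear, has depth four, and has a polynomial size proof
  with a single non-analytic step. The bound is on the number of steps,
  whatever the size and depth of the formulas in the proof. The same
  identity needs exponentially many lines in equational proofs over every
  commutative semiring that is not a ring. Hence subtraction, unlike
  negation in the propositional sequent calculus, cannot be removed
  efficiently from proofs of statements that do not mention it.
\end{abstract}

\section{Introduction}

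\emph{``Does it help to add a term to both sides of an equation and to
cancel it afterwards?''} In principle it is never needed, since every
polynomial identity can be verified by multiplying out. The question is
whether it can make a proof much shorter. It is the algebraic counterpart
of the question whether the cut rule shortens logical proofs.

The length of proofs of polynomial identities matters for complexity
theory. If all identities over the integers had polynomial size proofs from
the ring axioms, then polynomial identity testing would be in NP. The
systematic study of such proofs was begun by Hrube\v s and Tzameret
\cite{Tza08,HT09}, who later showed that they are strong enough for a good
part of linear algebra \cite{HT15}; see \cite{PT16} for a survey.

In order to obtain lower bounds they introduced the \emph{analytic} proofs.
In an analytic proof one may expand, factor, rearrange and cancel, anywhere
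inside a formula, but one may not create an arbitrary formula out of $0$.
They proved exponential lower bounds for two subclasses. The first consists
of the analytic proofs that use only formulas of depth three and obey a
further regularity condition. The second consists of the \emph{one-way}
proofs over infinite fields, in which new constants may not be introduced
either.\footnote{The paper \cite{HT09} also has lower bounds for
unrestricted proofs over certain specially chosen rings.} This leaves open
whether every identity has a short analytic proof. To our knowledge, no
superpolynomial lower bound for analytic proofs was known over any field.

There is a second way of forbidding cancellation, namely to work in a
semiring. For computation, Valiant \cite{Val80} showed that the loss of
subtraction has an exponential cost. For proofs, the Boolean case might
suggest the opposite. Atserias, Galesi and Pudl\'ak \cite{AGP02} showed
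that negation can be removed from sequent proofs of monotone sequents at
quasipolynomial cost, and by \cite{Jer11,BKKK20} the cost is polynomial.
The arithmetic version of their question asks whether a short ring proof of
a subtraction-free identity can be turned into a short subtraction-free
proof.\footnote{This is different from the monotone calculus of
\cite{Hru20,Par26}, where a proof is a single monotone circuit.}

We answer both questions with one example. For infinitely many $n$ we give
formulas $L$ and $R$ of depth four and size $O(n^3)$, in $20n$ variables and
without constants, that compute the same polynomial and have the following
properties.
\begin{itemize}
\item Over every commutative ring, $L=R$ has a polynomial size proof with
  just one non-analytic step (Corollary~\ref{cor:onecut}).
\item Over every nonzero commutative ring, every analytic proof of $L=R$
  has at least $2^{n/216}$ steps (Theorem~\ref{thm:analytic}).
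\item Over every commutative semiring that is not a ring, every equational
  proof of $L=R$ has at least $2^{n/216}$ lines
  (Theorem~\ref{thm:semiring}).
\end{itemize}
Both lower bounds also hold for proofs that work with circuits, and for
this identity they are optimal up to the constant in the exponent.

\subsection*{From monomials to trees}

The usual way to a lower bound is to show that some line of the proof
computes something hard. This is not available here, because all formulas
in a derivation compute the same polynomial. We look instead at the way in
which each monomial is bracketed.

Our monomials have one variable for each vertex of an expander graph whose
edges carry three colours. A bracketing of a monomial determines a balanced
cut of the graph, and we record the colour that dominates in this cut. For
certain monomials this is colour $3$ in $L$ and colour $2$ in $R$, and only
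the associativity of multiplication can change it. We will see that an
instance of associativity which does so for more than an exponentially
small fraction of these monomials forces a monomial into the proof that
occurs neither in $L$ nor in $R$. A proof without cancellation has no way
of producing such a monomial.

\subsection*{Some remarks about the ingredients}

Parse trees and product sets of monomials are the classical tools for
monotone circuit lower bounds \cite{Val80,JS82}. Expanders have been used
before to deal with all balanced partitions at once, for example in
\cite{BCMS16}, and Section~\ref{sec:hybrid} is a fooling set argument in
the sense of communication complexity \cite{KN97}. Non-associative
polynomials were used for circuit lower bounds in \cite{HWY10,FLOS21}. The
idea of measuring a proof by the number of instances of a single axiom is
due to Hrube\v s \cite{Hru11}, who applied it to commutativity. What is
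added here is the identity, and the colouring of trees that turns these
tools into an invariant of derivations.

\subsection*{Outline of the paper}

Section~\ref{sec:proofs} fixes the proof systems, and
Section~\ref{sec:identity} presents the identity together with its short
proof. Sections \ref{sec:hybrid} and~\ref{sec:trees} contain the counting
argument and the invariant. They are combined in Section~\ref{sec:bound}
for rings and in Section~\ref{sec:semirings} for semirings. The last
section shows that a rule for renaming variables would make the identity
easy again. The only result that we use without proof is the existence of
expanders.

\section{What is an analytic proof?}\label{sec:proofs}

Throughout, $K$ is a commutative semiring with $0\neq1$. \emph{Formulas}
are built from variables and constants in $K$ by the binary operations $+$
and $\cdot$. The \emph{size} of a formula is its number of nodes. If $K$ is
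a ring, then $f-g$ stands for $f+(-1)\cdot g$. The axioms are
\[
\begin{array}{ll@{\qquad\qquad}ll}
  \ax{A1}& f+g=g+f          & \ax{M1}& f\cdot g=g\cdot f\\[.5ex]
  \ax{A2}& (f+g)+h=f+(g+h)  & \ax{M2}& (f\cdot g)\cdot h=f\cdot(g\cdot h)\\[.5ex]
  \ax{A3}& f+0=f            & \ax{M3}& f\cdot1=f\\[.5ex]
  \ax{D} & f\cdot(g+h)=f\cdot g+f\cdot h & \ax{Z}& f\cdot0=0
\end{array}
\]
for all formulas $f,g,h$, together with all equations $\alpha+\beta=\gamma$
and $\alpha\cdot\beta=\gamma$ between constants that hold in $K$.

\begin{definition}\label{def:analytic}
  A \emph{derivation} is a finite sequence of formulas in which each
  formula arises from the previous one by a \emph{step}: an occurrence of
  one side of an axiom is replaced by the other side. Its \emph{size} is
  the sum of the sizes of its formulas. A derivation is \emph{analytic} if
  it uses \ax{Z} only from left to right. If $K$ is a ring, an
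  \emph{analytic proof} of $f=g$ is an analytic derivation from $f-g$
  to~$0$.
\end{definition}

Derivations are the symbolic, or straight-line, proofs of
\cite{Tza08,HT09}. All axioms other than \ax{Z} may be used in both
directions in an analytic derivation. In particular, we may factor, and we
may replace $0$ by $\alpha+(-\alpha)$ for any constant $\alpha$. Multiplying
out and collecting terms shows that every identity has an analytic proof.

\begin{remark}
  One could instead ask for an analytic derivation from $f$ to $g$, or for
  analytic derivations from $f$ and from $g$ to a common formula $h$. Since
  five analytic steps lead from $h-h$ to $0$, none of them using \ax{M2},
  our lower bound covers these variants as well.
\end{remark}

\begin{definition}\label{def:equational}
  An \emph{equational proof} is a finite sequence of equations, called
  \emph{lines}. Each line is an axiom, or has the form $f=f$, or follows
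  from earlier lines by symmetry, by transitivity, or by adding or
  multiplying two equations. A line may be used any number of times.
\end{definition}

We treat both kinds of proofs by means of the following measure.

\begin{definition}
  The \emph{cost} of a derivation is the number of different triples
  $(f,g,h)$ for which it uses \ax{M2}.
\end{definition}

\begin{observation}\label{obs:cost}
  If $f=g$ has an equational proof with $t$ lines, then there is a
  derivation from $f$ to $g$ of cost at most $t$.
\end{observation}

\begin{proof}
  By induction, the two sides of each line are connected by a derivation
  that uses only axioms which are lines of the proof. Symmetry reverses a
  derivation, transitivity concatenates two, and for the remaining rules we
  rewrite first one argument and then the other.
\end{proof}

A lower bound on the cost is not affected by sharing. If a proof works with
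circuits, we unfold them into formulas. Rewriting a shared gate then
becomes a sequence of steps, but they all use the same axiom instance.

Next, we record which monomials a formula mentions, whether or not they
cancel. For sets $X,Y$ of monomials we write
$XY=\{\mu\nu\mid\mu\in X,\ \nu\in Y\}$.

\begin{definition}
  The \emph{support} $\supp(f)$ and the \emph{shadow} $\sh(f)$ of a formula
  are sets of monomials. For a variable $x$ and a constant $\alpha$ we put
  \[
  \supp(x)=\{x\},\qquad
  \supp(\alpha)=\begin{cases}\{1\}&\text{if }\alpha\ne0,\\
  \emptyset&\text{if }\alpha=0,\end{cases}\qquad
  \sh(x)=\{1,x\},\qquad \sh(\alpha)=\{1\}.
  \]
  Both send a sum of formulas to the union, and a product to the product,
  of the corresponding sets.
\end{definition}

By induction, $\supp(f)\subseteq\sh(f)$ and $1\in\sh(f)$. If the constant
$0$ does not occur in $f$, then $\sh(f)$ consists of the divisors of the
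members of $\supp(f)$.

\begin{observation}\label{obs:shadow}
  No step of an analytic derivation enlarges the shadow.
\end{observation}

\begin{proof}
  The two sides of each axiom other than \ax{Z} have the same shadow, and
  $\sh(0)\subseteq\sh(f\cdot0)$. Union and product preserve inclusions.
\end{proof}

This is the only property of analytic derivations that the lower bound will
use.

\section{A concrete identity}\label{sec:identity}

Morgenstern \cite{Mor94} constructed an infinite family of connected
$3$-regular graphs with second largest eigenvalue $\lambda\le2\sqrt2$. In
such a graph, every set $U$ of at most half of the vertices is left by at
least $\frac{3-\lambda}2|U|\ge|U|/12$ edges \cite{HLW06}. Fix one of these
graphs, with $n\ge4$ vertices, and put
\[
k=n/216\qquad\text{and}\qquad N=3n/2 .
\]
Replace each edge by a path of three edges, coloured $1,2,3$ in this order,
starting from either end. Call the resulting graph $G=(V,E)$. Its $n$
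original vertices are called \emph{old}. We write $E_i$ for the set of the
$N$ edges of colour~$i$, and $\partial U$ for the set of edges with exactly
one end in $U\subseteq V$. The \emph{weight} of $U$ is its number of old
vertices.

\begin{definition}
  A set $U\subseteq V$ is \emph{balanced} if its weight is more than $n/3$
  and at most $2n/3$. Its \emph{colour} is then the least $i$ for which
  $|\partial U\cap E_i|$ is maximal.
\end{definition}

\begin{observation}\label{obs:graph}
  \leavevmode
  \begin{enumerate}
  \item[\rm(i)] For each colour $\ell$, every component of $G-E_\ell$ has
    at most seven vertices, exactly one of which is old.
  \item[\rm(ii)] If $U$ is balanced and has colour $i$, then
    $|\partial U\cap E_i|\ge2k$.
  \end{enumerate}
\end{observation}

\begin{proof}
  Removing $E_\ell$ breaks each of the paths once, which gives (i). For
  (ii), at least $n/36$ of the paths join an old vertex in $U$ to an old
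  vertex outside $U$. So $|\partial U|\ge n/36=6k$.
\end{proof}

A \emph{state} $z$ assigns a bit to each of the two ends of each edge of
$G$. We write $z_v$ for the tuple of bits at the vertex $v$. For every
vertex $v$ and every possible tuple $s$ we take a variable $x_{v,s}$, which
makes $8n+4\cdot3n=20n$ variables. The monomial of a state is
\[
m_z=\prod_{v\in V}x_{v,z_v}.
\]
An edge \emph{agrees} in $z$ if its two bits are equal. Let $a_i(z)$ be $1$
if all edges of colour $i$ agree and $0$ otherwise, and let
$\bar a_i=1-a_i$. Checking the eight cases shows that
\begin{equation}\label{eq:bool}
  a_1a_2+\bar a_2a_3+\bar a_3\bar a_1
  \;=\;
  a_1a_3+\bar a_3a_2+\bar a_2\bar a_1
  \;=\;
  \begin{cases}
    0&\text{if $(a_1,a_2,a_3)$ is $(0,1,1)$ or $(1,0,0)$,}\\
    1&\text{otherwise.}
  \end{cases}
\end{equation}
Let $S$ be the set of states for which this value is $1$. Each term in
\eqref{eq:bool} ignores one colour, and without that colour the graph falls
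into small pieces. This lets us write both sides as small formulas.

\begin{definition}
  A \emph{pattern} $\pi$ assigns to each edge $e$ a nonempty set
  $\pi(e)\subseteq\{0,1\}^2$. A state \emph{obeys} $\pi$ if the pair of bits
  of each edge $e$ lies in $\pi(e)$. The pattern \emph{splits at} the colour
  $\ell$ if $\pi(e)$ is a Cartesian product for every $e\in E_\ell$. In that
  case we define the formula
  \[
  P_\ell(\pi)=\prod_{Q}\Bigl(\;\sum_{y}\;\prod_{v\in Q}x_{v,y_v}\Bigr),
  \]
  where $Q$ ranges over the components of $G-E_\ell$, and $y$ over the
  different restrictions to $Q$ of the states that obey $\pi$. Each
  displayed sum and product is ordered and bracketed in an arbitrary fixed
  way.
\end{definition}

If $\pi$ splits at $\ell$, then the restrictions to different components can
be chosen independently. So $P_\ell(\pi)$ computes the sum of the $m_z$ over
all $z$ that obey $\pi$. It has size $O(n)$ and contains no constants.

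Number the edges of each colour from $1$ to $N$. For $1\le p\le N$, the
condition $(i,p)$ says that the first $p-1$ edges of colour $i$ agree and
the $p$-th does not. The condition $(i,\infty)$ says that they all agree.
For $\{i,j,\ell\}=\{1,2,3\}$ we write $P_\ell(i,p)$ and $P_\ell(i,p;j,q)$
for the formulas of the patterns that impose just the conditions listed.
Put
\begin{gather*}
  [a_ia_j]=P_\ell(i,\infty;j,\infty),\qquad
  [\bar a_ia_j]=\sum_{p=1}^N P_\ell(i,p;j,\infty),\qquad
  [\bar a_i\bar a_j]=\sum_{p,q=1}^N P_\ell(i,p;j,q).
\end{gather*}

\begin{definition}\label{def:LR}
  The formulas $L$, $R$ and $C$ are
  \begin{align*}
    L&=[a_1a_2]+[\bar a_2a_3]+[\bar a_3\bar a_1],\\
    R&=[a_1a_3]+[\bar a_3a_2]+[\bar a_2\bar a_1],\\
    C&=[\bar a_2a_1]+[\bar a_3a_1]+[\bar a_2\bar a_3].
  \end{align*}
\end{definition}

They are sums of products of sums of products of variables, that is, they
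have depth four, and their size is $O(n^3)$. By \eqref{eq:bool}, both $L$
and $R$ compute $\sum_{z\in S}m_z$, and
\begin{equation}\label{eq:supp}
  \supp(L)=\supp(R)=\{m_z\mid z\in S\}.
\end{equation}

We now show that $L=R$ becomes easy when $C$ is added to both sides. Write
$f\approx g$ if there is a derivation from $f$ to $g$ of size $n^{O(1)}$
that uses only \ax{A1}, \ax{A2}, \ax{M1}, \ax{M2} and \ax{D}. Changes of
order and bracketing in formulas of polynomial size are of this kind, and
we make them without comment.

\begin{lemma}\label{lem:calc}
  \leavevmode
  \begin{enumerate}
  \item[\rm(i)] If $\pi$ splits at $\ell$ and at $j$, then
    $P_\ell(\pi)\approx P_j(\pi)$.
  \item[\rm(ii)] Let $\pi,\pi',\pi''$ split at $\ell$ and coincide except at
    one edge $e$, and let $\pi(e)$ be the disjoint union of $\pi'(e)$ and
    $\pi''(e)$. Then $P_\ell(\pi')+P_\ell(\pi'')\approx P_\ell(\pi)$.
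  \end{enumerate}
\end{lemma}

\begin{proof}
  (i) The factor of $P_\ell(\pi)$ at $Q$ is obtained by multiplying out the
  product of the analogous factors for the components of $G-E_\ell-E_j$
  inside $Q$. This takes a derivation of bounded size, which we can run
  backwards. Hence both $P_\ell(\pi)$ and $P_j(\pi)$ can be transformed into
  the product over all components of $G-E_\ell-E_j$.

  (ii) The three products have the same factors except at one component
  $Q$. If $e\notin E_\ell$, then $Q$ is the component containing $e$. If
  $e\in E_\ell$, then a Cartesian product has been partitioned into two, so
  the values have been divided at only one end of $e$, and $Q$ is the
  component of that end. Take out the common factors by \ax{D}. The two
  remaining sums add up to the factor of $P_\ell(\pi)$ at $Q$.
\end{proof}

\begin{proposition}\label{prop:catalyst}
  We have $L+C\approx R+C$.
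\end{proposition}

\begin{proof}
  Let $\{i,j,\ell\}=\{1,2,3\}$. Apply Lemma~\ref{lem:calc}~(ii) to the edges
  of colour $j$, from the last to the first. This gives
  \[
  P_\ell(i,p;j,\infty)+\sum_{q=1}^NP_\ell(i,p;j,q)\approx P_\ell(i,p)
  \]
  for every $p$, including $\infty$. Therefore
  \begin{align*}
    L+C&\approx\bigl([a_1a_2]+[\bar a_2a_1]\bigr)
      +\bigl([\bar a_2a_3]+[\bar a_2\bar a_3]\bigr)
      +\bigl([\bar a_3\bar a_1]+[\bar a_3a_1]\bigr)\\
    &\approx P_3(1,\infty)+\sum_{p=1}^NP_1(2,p)+\sum_{p=1}^NP_2(3,p),\\[1ex]
    R+C&\approx\bigl([a_1a_3]+[\bar a_3a_1]\bigr)
      +\bigl([\bar a_2\bar a_1]+[\bar a_2a_1]\bigr)
      +\bigl([\bar a_3a_2]+[\bar a_2\bar a_3]\bigr)\\
    &\approx P_2(1,\infty)+\sum_{p=1}^NP_3(2,p)+\sum_{p=1}^NP_1(3,p).
  \end{align*}
  The two results are related term by term by Lemma~\ref{lem:calc}~(i).
\end{proof}

\begin{corollary}\label{cor:onecut}
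  If $K$ is a ring, there are polynomial size derivations from $L$ to $R$
  and from $L-R$ to $0$ that use \ax{Z} from right to left exactly once.
\end{corollary}

\begin{proof}
  Go from $L$ to $L+0$, and by the one non-analytic step to $L+C\cdot0$.
  Continue via $L+C\cdot(1+(-1))$ to $(L+C)+C\cdot(-1)$. Apply
  Proposition~\ref{prop:catalyst}, and undo the initial steps with $R$ in
  place of $L$. The same steps lead from $L-R$ to $R-R$, and from there we
  reach~$0$.
\end{proof}

\section{Some remarks on hybrid states}\label{sec:hybrid}

A state is \emph{diagonal} if all edges agree in it. We identify the set
$\Delta$ of diagonal states with $\{0,1\}^E$, and write $z(e)$ for the
common bit of $e$. By \eqref{eq:bool} we have $\Delta\subseteq S$.

\begin{definition}
  For $Z\subseteq V$, the \emph{$Z$-hybrid} of two states $z$ and $z'$ is
  the state that equals $z'$ at the vertices in $Z$ and $z$ at all other
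  vertices. A set $W\subseteq\Delta$ is \emph{safe for} $Z$ if the
  $Z$-hybrid of any two members of $W$ lies in $S$.
\end{definition}

For diagonal $z$ and $z'$, an edge $e$ fails to agree in the $Z$-hybrid if
and only if $e\in\partial Z$ and $z(e)\ne z'(e)$. Thus all of $\Delta$ is
safe for $Z$ if $\partial Z\subseteq E_2$, and also if
$\partial Z\subseteq E_3$. The next lemma says that a large set cannot be
safe in both ways at once.

\begin{lemma}\label{lem:fool}
  Let $U$ and $U'$ be balanced sets of different colours. If
  $W\subseteq\Delta$ is safe for $U$, for $U'$, and for the symmetric
  difference $U\sd U'$, then $|W|\le2^{-k}|\Delta|$.
\end{lemma}

\begin{proof}
  Suppose first that one of the two sets, say $U$, has colour $1$, and let
  $B=\partial U\cap E_1$. If two different members of $W$ coincided outside
  $B$, their $U$-hybrid would have $(a_1,a_2,a_3)=(0,1,1)$ and would not lie
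  in $S$. So $|W|\le2^{-|B|}|\Delta|$, and $|B|\ge2k$ by
  Observation~\ref{obs:graph}.

  Otherwise we may assume that $U$ has colour $2$ and $U'$ has colour $3$.
  We claim that there is $Z\in\{U,U',U\sd U'\}$ such that
  \[
  B_2=\partial Z\cap E_2\qquad\text{and}\qquad B_3=\partial Z\cap E_3
  \]
  both have at least $k$ elements. If neither $U$ nor $U'$ will do, then
  $|\partial U\cap E_3|<k$ and $|\partial U'\cap E_2|<k$, whereas
  $|\partial U\cap E_2|\ge2k$ and $|\partial U'\cap E_3|\ge2k$. Since
  $\partial(U\sd U')=\partial U\sd\partial U'$, we can then take
  $Z=U\sd U'$.

  Partition $\Delta$ into classes according to the bits outside
  $B_2\cup B_3$, and let $W_0$ be the part of $W$ in one class. Any two
  members of $W_0$ coincide on $B_2$ or on $B_3$, since otherwise their
  $Z$-hybrid would have $(a_1,a_2,a_3)=(1,0,0)$. Suppose that $z,z'\in W_0$
  differ on $B_2$. Then they coincide on $B_3$. Every other member of $W_0$
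  differs on $B_2$ from at least one of them, and so coincides with both on
  $B_3$. Hence all members of $W_0$ coincide on $B_2$, or all of them
  coincide on $B_3$. In both cases $W_0$ is at most a fraction $2^{-k}$ of
  its class.
\end{proof}

\section{Polynomials without associativity}\label{sec:trees}

Let $\cT$ be the set of finite binary trees whose leaves are labelled by
variables, where the two children of a node are unordered. We include the
empty tree. The product $TT'$ of two nonempty trees joins them below a new
root, and the empty tree is the unit. The \emph{monomial} of a tree is the
product of its labels.

Let $K[\cT]$ be the set of finite $K$-linear combinations of trees, with the
product extended bilinearly. Every formula $f$ has a value
$\sem f\in K[\cT]$: a variable denotes a single leaf, and a constant $\alpha$
denotes $\alpha$ times the empty tree.

\begin{observation}\label{obs:model}
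  A step that uses an axiom other than \ax{M2} does not change $\sem f$. If
  a tree has a nonzero coefficient in $\sem f$, then its monomial lies in
  $\supp(f)$.
\end{observation}

\begin{proof}
  The product of $K[\cT]$ is commutative and bilinear and has a unit. The
  second statement follows by induction on $f$.
\end{proof}

A tree is \emph{full} if its monomial is $m_z$ for some state $z$. We then
identify its leaves with the vertices of $G$, and each of its nodes with
the set of leaves below it. The nodes of weight more than $2n/3$ intersect
pairwise, so they form a chain. The smallest of them is the \emph{centre}
of the tree. It is not a leaf, and it is the only node of weight more than
$2n/3$ whose two children have weight at most $2n/3$.

\begin{definition}
  For a full tree $T$, let $U(T)$ be the child of the centre that has the
  larger weight, where ties are broken by a fixed order on the subsets of
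  $V$. This set is balanced, and its colour is the \emph{colour} of $T$.
\end{definition}

\begin{lemma}\label{lem:rotate}
  Let the full tree $T'$ arise from the full tree $T$ by replacing a subtree
  $(T_1T_2)T_3$ by $T_1(T_2T_3)$, where $T_1,T_2,T_3$ are nonempty and have
  the leaf sets $V_1,V_2,V_3$. If $U(T)\ne U(T')$, then both $U(T)$ and
  $U(T')$ are unions of some of $V_1,V_2,V_3$.
\end{lemma}

\begin{proof}
  Every node of $T$ other than $V_1\cup V_2$ and $V_1\cup V_2\cup V_3$ is a
  node of $T'$ with the same children. If the centre of $T$ were such a
  node, it would also be the centre of $T'$, and we would have
  $U(T)=U(T')$. So the centre of $T$ is one of the two exceptional nodes,
  whose children are $V_1$, $V_2$, $V_1\cup V_2$ and $V_3$. The argument for
  $T'$ is symmetric.
\end{proof}

\begin{definition}
  For a state $z$ and a formula $f$, let $\varphi_z(f)\in K$ be the sum of
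  the coefficients in $\sem f$ of all trees with monomial $m_z$ and
  colour~$3$.
\end{definition}

\begin{proposition}\label{prop:ends}
  For every diagonal state $z$ we have $\varphi_z(L)=1$ and
  $\varphi_z(R)=0$.
\end{proposition}

\begin{proof}
  The value $\sem{P_\ell(\pi)}$ is a sum of full trees with coefficient $1$,
  one for each state that obeys $\pi$. In such a tree $T$, every node is
  contained in a component of $G-E_\ell$ or is a union of components. A
  component has weight $1$, while $U(T)$ has weight more than $n/3>1$. So
  $U(T)$ is a union of components. Hence $\partial U(T)$, which is nonempty,
  is contained in $E_\ell$, and $T$ has colour~$\ell$.

  The only summand of $L$ whose pattern is obeyed by a diagonal state is
  $P_3(1,\infty;2,\infty)$. The only such summand of $R$ is
  $P_2(1,\infty;3,\infty)$.
\end{proof}

\section{The lower bound for analytic proofs}\label{sec:bound}

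\begin{definition}
  A formula is \emph{confined} if every monomial in its support divides
  $m_z$ for some $z\in S$. A derivation is \emph{confined} if all its
  formulas are.
\end{definition}

\begin{theorem}\label{thm:confined}
  If there is a confined derivation from $F$ to $F'$ of cost $c$, then
  $\varphi_z(F)\ne\varphi_z(F')$ holds for at most $c\,2^{-k}|\Delta|$
  diagonal states $z$.
\end{theorem}

\begin{proof}
  By Observation~\ref{obs:model}, only steps that use \ax{M2} can change
  $\varphi_z$. Fix a triple $(f_1,f_2,f_3)$, and let $W$ be the set of all
  $z\in\Delta$ such that $\varphi_z$ is changed by some step that uses
  \ax{M2} with this triple. It suffices to show that $|W|\le2^{-k}|\Delta|$,
  and we may assume that $W$ is not empty. For $i=1,2,3$, let $V_i$ be the
  set of vertices $v$ such that a variable $x_{v,s}$ occurs in some member
  of $\supp(f_i)$. These sets depend only on the triple.

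  Take any $z\in W$, and a step that witnesses this. It connects two
  formulas $X\{(f_1f_2)f_3\}$ and $X\{f_1(f_2f_3)\}$, where $X\{\ \}$ is a
  formula with one hole. Let $d_1,\dots,d_r$ be the other arguments of the
  product nodes on the path from the hole to the root. By induction on this
  path, there is $w\in K[\cT]$ such that for every formula $u$ we have
  \begin{align}
    \sem{X\{u\}}&=w+\bigl(\cdots(\sem u\sem{d_1})\cdots\bigr)\sem{d_r},
    \label{eq:context}\\
    \supp(X\{u\})&\supseteq\supp(u)\supp(d_1)\cdots\supp(d_r).
    \label{eq:contextsupp}
  \end{align}
  Expand \eqref{eq:context} for $u=(f_1f_2)f_3$ and for $u=f_1(f_2f_3)$.
  Apart from $w$, both expansions have one term for each choice of trees
  $T_i$ with nonzero coefficient in $\sem{f_i}$ and $D_j$ with nonzero
  coefficient in $\sem{d_j}$. The two terms have the same coefficient, and
  their trees are
  \[
  T=\bigl(\cdots(((T_1T_2)T_3)D_1)\cdots\bigr)D_r
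  \qquad\text{and}\qquad
  T'=\bigl(\cdots((T_1(T_2T_3))D_1)\cdots\bigr)D_r .
  \]
  These trees have the same monomial. Since $\varphi_z$ changes, there is a
  choice for which this monomial is $m_z$ and the colours of $T$ and $T'$
  differ. In particular $T\ne T'$, so no $T_i$ is empty. Let $\mu$ be the
  product of the monomials of $D_1,\dots,D_r$. Observation~\ref{obs:model},
  the inclusion \eqref{eq:contextsupp}, and confinement yield:
  \begin{equation}\label{eq:box}
    \text{every member of }\supp(f_1)\supp(f_2)\supp(f_3)\{\mu\}
    \text{ divides $m_y$ for some $y\in S$.}
  \end{equation}

  We claim that the leaf set of $T_i$ is $V_i$. It is contained in $V_i$,
  because the monomial of $T_i$ lies in $\supp(f_i)$. For the converse,
  replace this monomial, as a factor of $m_z$, by an arbitrary
  $\nu\in\supp(f_i)$. By \eqref{eq:box}, the result contains at most one
  variable for each vertex. The other factors already contain a variable for
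  each vertex that is not a leaf of $T_i$. So $\nu$ involves only leaves of
  $T_i$, and the claim follows.

  Thus $V_1,V_2,V_3$ are disjoint. Since $z\in W$ was arbitrary, we have also
  shown that
  \begin{equation}\label{eq:parts}
    \prod_{v\in V_i}x_{v,z'_v}\in\supp(f_i)
    \qquad\text{for all $z'\in W$ and $i=1,2,3$.}
  \end{equation}
  Now let $Z$ be a union of some of $V_1,V_2,V_3$, and let $z,z'\in W$. By
  \eqref{eq:parts}, the monomial of their $Z$-hybrid belongs to the set in
  \eqref{eq:box}, taken with the $\mu$ obtained for $z$. So it divides some
  $m_y$ with $y\in S$. Both monomials have degree $|V|$, hence the hybrid
  is~$y$. This shows that $W$ is safe for every such $Z$.

  Finally, take one pair $T,T'$ as above. The balanced sets $U(T)$ and
  $U(T')$ have different colours. By Lemma~\ref{lem:rotate} they are unions
  of some of $V_1,V_2,V_3$, and then so is their symmetric difference.
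  Lemma~\ref{lem:fool} gives $|W|\le2^{-k}|\Delta|$.
\end{proof}

We can now state the first of our two main results.

\begin{theorem}\label{thm:analytic}
  Over every nonzero commutative ring, every analytic proof of $L=R$ has
  cost at least $2^{n/216}$. In particular, it has at least that many steps.
\end{theorem}

\begin{proof}
  The constant $0$ does not occur in $L-R$. So by \eqref{eq:supp} its shadow
  consists of the divisors of the monomials $m_z$ with $z\in S$. By
  Observation~\ref{obs:shadow}, every analytic derivation from $L-R$ is
  confined. By Proposition~\ref{prop:ends} we have
  $\varphi_z(L-R)=1\ne0=\varphi_z(0)$ for all $z\in\Delta$. Hence the cost
  $c$ satisfies $c\,2^{-k}\ge1$, by Theorem~\ref{thm:confined}.
\end{proof}

\begin{remark}
  Multiplying out gives an analytic proof of size $2^{O(n)}$, so the bound
  is tight up to the constant in the exponent. The short proof of
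  Corollary~\ref{cor:onecut} escapes it because $C$ is not confined: its
  support contains the monomials of the states with
  $(a_1,a_2,a_3)=(1,0,0)$.
\end{remark}

\section{Beyond rings}\label{sec:semirings}

If $K$ is not a ring, then no restriction on derivations is needed. The
reason is the following known fact about semirings, for which we include
the short proof. Let $\BB=\{0,1\}$ be the Boolean semiring, in which
$1+1=1$.

\begin{lemma}\label{lem:boolean}
  If $K$ is not a ring, then there is a homomorphism $K\to\BB$.
\end{lemma}

\begin{proof}
  Call an ideal $I$ \emph{closed} if $\alpha+\beta\in I$ implies
  $\alpha,\beta\in I$. The elements that have an additive inverse form a
  closed ideal, and it does not contain $1$. By Zorn's lemma there is a
  closed ideal $I$ that is maximal among those not containing $1$. For
  $\alpha\notin I$, the set $\{\beta\mid\alpha\beta\in I\}$ is a closed ideal
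  that contains $I$ but not $1$, and so it equals $I$. Thus a sum lies in
  $I$ if and only if both summands do, and a product lies in $I$ if and only
  if one of the factors does. Send $I$ to $0$ and its complement to~$1$.
\end{proof}

\begin{theorem}\label{thm:semiring}
  Over every commutative semiring that is not a ring, every equational proof
  of $L=R$ has at least $2^{n/216}$ lines.
\end{theorem}

\begin{proof}
  A proof with $t$ lines gives a derivation from $L$ to $R$ of cost at most
  $t$, by Observation~\ref{obs:cost}. Apply the homomorphism of
  Lemma~\ref{lem:boolean} to all its constants. Since $L$ and $R$ contain no
  constants, we get a derivation from $L$ to $R$ over $\BB$, and the cost has
  not increased. Over $\BB$ the two sides of every axiom, including \ax{Z},
  have the same support. So by \eqref{eq:supp} the derivation is confined.
  Proposition~\ref{prop:ends} and Theorem~\ref{thm:confined}, for $K=\BB$,
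  give $t\ge2^k$.
\end{proof}

This applies to the natural numbers, the nonnegative reals and the tropical
semirings. It remains true if we add the axiom $f+f=f$, which is derivable
over $\BB$ without \ax{M2}. Since a derivation can be written as an
equational proof with polynomial overhead, Proposition~\ref{prop:catalyst}
and Corollary~\ref{cor:onecut} complete the picture.

\begin{corollary}
  The equations $L+C=R+C$ have polynomial size equational proofs over every
  commutative semiring $K$. The equations $L=R$ have such proofs if and only
  if $K$ is a ring.
\end{corollary}

\section{More thoughts on substitution}

As in \cite{HT09,HT15}, our equational proofs have axiom schemes but no
substitution rule. This matters for Theorem~\ref{thm:semiring}. Consider
the \emph{renaming rule}, which derives $\theta f=\theta g$ from $f=g$ for a
permutation $\theta$ of the variables.

\begin{proposition}
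  With the renaming rule, $L=R$ has a polynomial size equational proof over
  every commutative semiring.
\end{proposition}

\begin{proof}
  List the edges as $e_1,\dots,e_{3N}$, and choose a first end for each of
  them. Let $L^t$ and $R^t$ arise from $L$ and $R$ by adding to every pattern
  the requirement that the first ends of $e_1,\dots,e_t$ carry the bit $0$.
  Let $\theta_t$ be the renaming that flips both bits of $e_t$.

  Every set $\pi(e)$ occurring in $L$ or $R$ is invariant under flipping both
  bits. So it is the disjoint union of its part with first bit $0$, which is
  nonempty, and the flip of that part. The new patterns still split at the
  required colour, since the edges of that colour were unconstrained. By
  Lemma~\ref{lem:calc}~(ii),
  \[
  L^{t-1}\approx L^t+\theta_tL^t
  \qquad\text{and}\qquad
  R^{t-1}\approx R^t+\theta_tR^t .
  \]
  Hence $L^{t-1}=R^{t-1}$ follows from $L^t=R^t$ by one renaming and a proof
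  of polynomial size.

  It remains to prove $L^{3N}=R^{3N}$. Now every $\pi(e)$ is a subset of
  $\{0\}\times\{0,1\}$, so all patterns and their refinements split at every
  colour. Use Lemma~\ref{lem:calc}~(ii) to divide each summand $P_\ell(\pi)$
  according to the conditions $(\ell,p)$ with $p\in\{1,\dots,N,\infty\}$, and
  Lemma~\ref{lem:calc}~(i) to turn each $P_\ell$ into $P_1$. By
  \eqref{eq:bool}, both sides become the same sum. It has one term for each
  triple of conditions $(1,p_1),(2,p_2),(3,p_3)$ under which the value in
  \eqref{eq:bool} is~$1$.
\end{proof}

Thus over a semiring that is not a ring, renaming gives an exponential
speed-up even over proofs that work with circuits. We end with two
questions that our example does not answer.

\begin{openproblem}
  Is there a superpolynomial lower bound for equational proofs over the
  natural numbers with the substitution rule? Does
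  Theorem~\ref{thm:analytic} hold for some identity of depth three?
\end{openproblem}

\end{document}
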